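\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ss}{\mathcal S}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positivity preserving property for rectangular plates]{The positivity preserving property for rectangular plates with clamped, hinged and free edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plate has the positivity preserving property (PPP) if nonnegative loads produce nonnegative deflections. We study all nineteen well-posed ways of clamping, hinging or leaving free the edges of a rectangular Kirchhoff plate. For Poisson ratios $\sigma\in[1/20,1)$, the PPP holds for some aspect ratio if and only if every clamped edge lies between two hinged edges. For $\sigma\in(0.2861\ldots,1)$, it holds for all aspect ratios if and only if no edge is clamped. The positive cases include the plate with two adjacent free edges, for which variables cannot be separated.
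\end{abstract}

\maketitle

\section{Introduction}

Fourth order elliptic equations obey no general maximum principle. A large literature, surveyed in \cite{GGS}, asks which boundary value problems retain at least the \emph{positivity preserving property} (PPP)
$$f\geq0\ \text{ in }\Omega\quad\Rightarrow\quad u\geq0\ \text{ in }\Omega,$$
where $u$ is the solution with source $f$. For $\Delta^2u=f$ in the plane, this says that a thin plate pushed in one direction moves in that direction at every point. The answer depends on the shape of the plate and on its supports. The \emph{clamped} plate has the PPP on a disk (Boggio \cite{Bo}), but not on a strip (Duffin \cite{Du}) or in the presence of a right angle (Coffman and Duffin \cite{CD}, see also \cite{KKM}). The \emph{hinged} plate has it on convex polygons, where the problem splits into two Poisson problems, and on smooth convex domains (Parini and Stylianou \cite{PS}). Among more recent contributions we mention \cite{ES} on plates under tension and \cite{Mu} on annuli with mixed Dirichlet and Navier conditions.

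Much less is known when part of the boundary is \emph{free}. Ferrero and Gazzola \cite{FG} modelled the deck of a bridge as a rectangle hinged on two opposite edges and free on the other two. Positivity for each of its Fourier modes was obtained in \cite{BFFG}. Berchio and Falocchi \cite{BF} then proved the PPP for this plate, and used it in \cite{BF2} to study composite plates. They also observed numerically that positivity is lost if the two hinged edges are clamped instead. To our knowledge, theirs is the only plate with free edges for which the PPP has been established.

This leaves open which supports of a rectangle preserve positivity, and that question is the subject of this paper. On $\Omega=(0,a)\times(0,b)$ we consider
\begin{equation}\label{problem}
\begin{cases}
\Delta^2u=f&\text{in }\Omega,\\
u=u_n=0&\text{on the clamped edges (C)},\\
u=u_{nn}=0&\text{on the hinged edges (S)},\\
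u_{nn}+\sigma u_{tt}=u_{nnn}+(2-\sigma)u_{ntt}=0&\text{on the free edges (F)},
\end{cases}
\end{equation}
with $u_{xy}=0$ at any corner between two free edges. Here $\sigma\in[0,1)$ is the Poisson ratio, and $n$ and $t$ denote the outer normal and the tangent. Up to symmetry there are $21$ arrangements \cite{Le}, each named by listing its edges in cyclic order. Two of them, FFFF and SFFF, allow rigid motions. For $\sigma>0.2861\ldots$, a range that includes steel and aluminium, we prove that the other nineteen behave as follows.
\begin{center}
\medskip
\begin{tabular}{l|l}
PPP for every aspect ratio&SSSS, SFSF, SSSF, SSFF\\ \hline
PPP if the clamped edges are short,&SCSC, SCSS, SCSF\\
but not if they are long&\\ \hline
PPP for no aspect ratio&CCCC, CCCS, CCCF, CCSS, CCSF, CCFF,\\
&CFCF, CSCF, CSSF, CSFF, CFSF, CFFF
\end{tabular}
\medskip
\end{center}
The entries SSSS, CCCC and SFSF are the known results recalled above, and CFCF is the case computed in \cite{BF}. Most of the table holds in a larger range of $\sigma$, which is specified in Section \ref{main}.

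The PPP is equivalent to the nonnegativity of the Green function. To deal with free edges we subtract the Green function of the fully hinged plate. The Fourier coefficients of the difference are built from one-dimensional resolvents, and their monotonicity can be read off from two differentiations. The Fej\'er--Jackson inequality then gives positivity for SSSF, as well as a short proof of the theorem of \cite{BF}. For SSFF the modes of the two free edges are coupled by an infinite linear system, as in the classical superposition method \cite{Me}. We show that the whole effect of this coupling is dominated pointwise by a single twisting mode.

To deal with clamped edges we integrate Hadamard's variational formula, a device used in \cite{HJS} along Hele-Shaw flows. The negative results all come from one principle. A nonnegative Green function would survive in an infinite quadrant or strip, and there its Laplace transform would have to be monotone up to the first real pole. The characteristic equations that we meet are classical: see \cite{Wi,BR} for corners and \cite{Du,Ja,Dy} for strips. Their complex roots are known to be a source of oscillations \cite{CD,KKM}, but our argument does not need to locate them.

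Section \ref{main} fixes the notation and contains the statements. Section \ref{green} derives two formulas for the Green function. Sections \ref{proof1}, \ref{proof2} and \ref{proof3} treat, in this order, the plates without clamped edges, the corners, and the three remaining plates. Auxiliary inequalities and computations are gathered in the Appendix.

\section{Notations and main results}\label{main}

Throughout, $\sigma\in[0,1)$ and $\eps:=1-\sigma\in(0,1]$. Let $V$ be the space of all $u\in H^2(\Omega)$ with $u=0$ on the hinged and clamped edges and $u_n=0$ on the clamped ones. We set
$$(u,v)_V:=\int_\Omega\big[\Delta u\Delta v+\eps(2u_{xy}v_{xy}-u_{xx}v_{yy}-u_{yy}v_{xx})\big]=\int_\Omega\big[\sigma\Delta u\Delta v+\eps D^2u:D^2v\big].$$
We always exclude FFFF and SFFF. Then $V$ contains no nonzero affine function, so this scalar product is equivalent to that of $H^2(\Omega)$. The solution of \eqref{problem} with $f\in L^2(\Omega)$ is the $u\in V$ such that $(u,v)_V=\int_\Omega fv$ for all $v\in V$. The \emph{Green function} $G(p,q)=G_p(q)$ is the reproducing kernel of $V$:
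$$(G_p,v)_V=v(p)\qquad\forall v\in V,\ \forall p\in\overline\Omega.$$
It is continuous, and the PPP holds if and only if $G\geq0$.

We write $V_S:=H^2(\Omega)\cap H^1_0(\Omega)$ and $G_S$ for the space and the Green function of the plate SSSS. On $V_S$ the scalar product reduces to $\int_\Omega\Delta u\Delta v$. Hence $G_S$ is the iterated Green function of the Dirichlet Laplacian, and it is positive in $\Omega\times\Omega$.

\begin{theorem}\label{thfree}
Let $\sigma\in[0,1)$ and $a,b>0$. For each of the plates SFSF, SSSF and SSFF,
$$G(p,q)>G_S(p,q)\geq0$$
whenever $p,q\in\overline\Omega$ do not lie on a (closed) hinged edge. In particular, $f\geq0$ and $f\not\equiv0$ imply $u>0$ off the hinged edges.
\end{theorem}

For clamped edges we need two constants. Put
\begin{equation}\label{E}
E_\sigma(\nu):=4-(3+\sigma)\eps\sin^2\frac{\pi\nu}2-\eps^2\nu^2,\qquad\sigma_0:=\inf\{\sigma\in[0,1):E_\sigma>0\text{ on }[0,2]\}.
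\end{equation}
The function $E_\sigma$ is nondecreasing in $\sigma$, and $\sigma_0\leq1/20$ by Lemma \ref{Epos}. Numerically, $\sigma_0\approx0.035$. Next, let $\omega=4.4934\ldots$ be the first positive root of $\tan\omega=\omega$, and set
\begin{equation}\label{sigma1}
c_*:=-\cos\omega=-\min_{s>0}\frac{\sin s}s,\qquad\sigma_1:=\frac{1-3c_*}{1+c_*}=0.2861\ldots
\end{equation}

\begin{theorem}\label{thcorner}
Let $a,b>0$. Assume that two clamped edges meet at a corner, or that a clamped edge meets a free edge and $\sigma>\sigma_0$. Then $G(p,q)<0$ for some $p,q$ arbitrarily close to that corner.
\end{theorem}

\begin{theorem}\label{thlevy}
Let the edges $x=0$ and $x=a$ be hinged, let the edge $y=b$ be clamped, and let the edge $y=0$ be of any type.
\begin{itemize}
\item[(i)] For every $\sigma\in[0,1)$ there is $r_1>0$ such that the PPP holds if $a/b\leq r_1$.
\item[(ii)] If the edge $y=0$ is not free, or if $\sigma>\sigma_1$, there is $r_2<\infty$ such that the PPP fails if $a/b\geq r_2$.
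\end{itemize}
\end{theorem}

If a clamped edge has two hinged neighbours, these are opposite to each other and Theorem \ref{thlevy} applies. The three statements therefore cover every arrangement other than SSSS, and together they give our main result.

\begin{theorem}\label{thmain}
Fix any of the nineteen arrangements of supports in \eqref{problem}.
\begin{itemize}
\item[(i)] Let $\sigma\in(\sigma_0,1)$. The PPP holds for at least one aspect ratio if and only if every clamped edge lies between two hinged edges.
\item[(ii)] Let $\sigma\in(\sigma_1,1)$. The PPP holds for every aspect ratio if and only if no edge is clamped.
\end{itemize}
\end{theorem}

\begin{remark}
Three questions are not settled here. We do not treat corners between a clamped and a free edge when $\sigma\leq\sigma_0$. We do not prove that one can take a single critical ratio in Theorem \ref{thlevy}. Finally, we do not decide the case of long SCSF plates when $\sigma\leq\sigma_1$. In that range the characteristic function \eqref{Wtilde} is monotone and our obstruction disappears; we conjecture that the PPP then holds for every aspect ratio.
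\end{remark}

\section{Green function computation}\label{green}

In this section the edges $x=0$ and $x=a$ are hinged. Put $\alpha_m:=m\pi/a$ and, for a sequence $(c_m)_{m\geq1}$,
$$\Ss[c_m](x,\rho):=\frac2a\sum_{m=1}^\infty c_m\sin(\alpha_mx)\sin(\alpha_m\rho).$$
The space $V$ is the orthogonal sum of the spaces of functions $U(y)\sin(\alpha_mx)$. On the $m$-th summand the scalar product is $\frac a2\mathfrak a_{\alpha_m}$, where, with $\lambda:=\mu^2$,
\begin{equation}\label{form1}
\mathfrak a_\mu(U,Z):=\int_0^b(\lambda U-U'')(\lambda Z-Z'')\,dy+\eps\lambda\big[UZ'+U'Z\big]_0^b.
\end{equation}
Let $K_\mu(y,w)$ be the reproducing kernel of $\mathfrak a_\mu$ on the subspace of $H^2(0,b)$ defined by the supports at $y=0$ and $y=b$. Since $\mathfrak a_\mu(U,U)\geq\eps\int_0^b(U''^2+\mu^4U^2)$, we have $K_\mu=O(\mu^{-3})$ as $\mu\to\infty$. Thus, with uniform convergence,
\begin{equation}\label{series}
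G\big((\rho,w),(x,y)\big)=\Ss[K_{\alpha_m}(y,w)](x,\rho).
\end{equation}

\subsection{Free edges}
Give the index $0$ to the edge $y=0$ and the index $1$ to the edge $y=b$. Let the edges with index in $I\subset\{0,1\}$, $I\neq\emptyset$, be free, and let the other one, if any, be hinged. Denote by $R$ the inverse of $\lambda-d^2/dy^2$ on $(0,b)$ under Dirichlet conditions; it has a positive kernel. A dot stands for $\partial/\partial\lambda$. We define
$$H_0(y):=\frac{\sinh(\mu(b-y))}{\sinh(\mu b)},\qquad H_1(y):=H_0(b-y),\qquad\Lambda_{ij}:=\big[H_i'H_j\big]_0^b=\int_0^b(H_i'H_j'+\lambda H_iH_j),$$
so that $\Lambda_{00}=\Lambda_{11}=\mu\coth(\mu b)$ and $\Lambda_{01}=-\mu/\sinh(\mu b)$. Differentiation gives
\begin{equation}\label{dots}
\dot H_i=-RH_i,\qquad\dot R=-R^2,\qquad\dot\Lambda_{ij}=\int_0^bH_iH_j>0,\qquad\ddot\Lambda_{ij}=-2\int_0^bH_i\,RH_j<0.
\end{equation}
We also set
$$T_i:=H_i+\eps\lambda RH_i,\qquad N:=\big(2\Lambda_{ij}-\eps\lambda\dot\Lambda_{ij}\big)_{i,j\in I}.$$
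With $z=\mu b$, the diagonal entries of $N$ are equal to
$$n_b(\mu):=\mu\Big[\Big(2-\frac\eps2\Big)\coth z+\frac\eps2\,\frac z{\sinh^2z}\Big].$$
Since $\lambda\dot\Lambda_{00}=\frac\mu2(\coth z-z/\sinh^2z)$ and $\eps\leq1$,
\begin{equation}\label{nb}
\frac\mu{n_b(\mu)}\ \text{ is increasing in $\mu$},\qquad\frac\mu{n_b(\mu)}\leq\frac23,\qquad n_b(\mu)\geq3\lambda\dot\Lambda_{00}.
\end{equation}

\begin{proposition}\label{propfree}
The $T_i$ are $\mathfrak a_\mu$-orthogonal to $H^2(0,b)\cap H_0^1(0,b)$, and $\mathfrak a_\mu(T_i,T_j)=\eps\lambda N_{ij}$. Consequently, if $K^S_\mu$ is the kernel with both ends hinged,
\begin{equation}\label{Kfree}
K_\mu(y,w)=K^S_\mu(y,w)+\frac{\phi_\mu(y,w)}{\mu^2},\qquad\phi_\mu(y,w):=\frac1\eps\sum_{i,j\in I}(N^{-1})_{ij}T_i(y)T_j(w).
\end{equation}
The functions $T_i(y)$ and $\phi_\mu(y,w)$ are nonincreasing in $\mu$, and $\phi_\mu\to0$ as $\mu\to\infty$. Moreover, $\phi_\mu(y,w)>0$ unless $y$ or $w$ is a hinged end.
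\end{proposition}

\begin{proof}
We have $\lambda T_i-T_i''=\eps\lambda H_i$, and $T_i=H_i$ at both ends. If $Z$ vanishes at both ends, then $\int_0^bH_i(\lambda Z-Z'')=-[H_iZ']_0^b$, so \eqref{form1} gives $\mathfrak a_\mu(T_i,Z)=0$. Since $[(RH_i)'H_j]_0^b=-\int_0^bH_iH_j$, it follows that
$$\mathfrak a_\mu(T_i,T_j)=\mathfrak a_\mu(T_i,H_j)=\eps\lambda\big[T_iH_j'+T_i'H_j\big]_0^b=\eps\lambda(2\Lambda_{ij}-\eps\lambda\dot\Lambda_{ij}).$$
This proves \eqref{Kfree} and shows that $N$ is positive definite. Its off-diagonal entries, if there are any, are negative. Hence all entries of $N^{-1}$ are positive. They tend to $0$ as $\mu\to\infty$, because $n_b(\mu)\to\infty$ and $N_{01}\to0$. Finally, by \eqref{dots},
$$\dot T_i=-\sigma RH_i-2\eps\lambda R^2H_i\leq0,\qquad\dot N_{ij}=(2-\eps)\dot\Lambda_{ij}-\eps\lambda\ddot\Lambda_{ij}>0.$$
So the derivative $-N^{-1}\dot NN^{-1}$ of $N^{-1}$ has negative entries. As $T_i\geq H_i\geq0$, the remaining claims follow.
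\end{proof}

\subsection{A clamped edge}
Now let $y=b$ be clamped, and write $K^b_\mu$ to display the width. The solutions of $(d^2/dy^2-\mu^2)^2U=0$ that satisfy the conditions at $y=0$ are the linear combinations of $Y_1(\mu y)$ and $Y_2(\mu y)$. The following table lists these functions and their Wronskian $W:=Y_1Y_2'-Y_2Y_1'$.
$$\begin{array}{c|c|c|c}
y=0&Y_1(s)&Y_2(s)&W(s)\\ \hline
\text{C}&s\sinh s&s\cosh s-\sinh s&\sinh^2s-s^2\\
\text{S}&\sinh s&s\cosh s&\sinh s\cosh s-s\\
\text{F}&2\cosh s-\eps s\sinh s&(1+\sigma)\sinh s+\eps s\cosh s&4+(3+\sigma)\eps\sinh^2s+\eps^2s^2
\end{array}$$
In each case $W(s)>0$ for $s>0$. For $B>0$ let
\begin{equation}\label{P}
P^B_\mu(y):=\frac{Y_1(\mu y)Y_2(\mu B)-Y_2(\mu y)Y_1(\mu B)}{\mu W(\mu B)}.
\end{equation}
This is the solution with value $0$ and derivative $-1$ at $y=B$. Its second derivative there is $-\mu W'(\mu B)/W(\mu B)$.

\begin{proposition}\label{propclamped}
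For $0\leq y,w<b$,
\begin{equation}\label{hadamard}
\partial_y^2K^b_\mu(b,w)=P^b_\mu(w),\qquad K^b_\mu(y,w)=\int_{\max\{y,w\}}^bP^B_\mu(y)P^B_\mu(w)\,dB.
\end{equation}
\end{proposition}

\begin{proof}
Let $K=K^b_\mu(\cdot,w)$ and $P=P^b_\mu$. Moving all derivatives onto $P$ gives $\mathfrak a_\mu(K,P)=0$, while moving them onto $K$ gives $\mathfrak a_\mu(K,P)=P(w)+K''(b)P'(b)$. This is the first identity. Next, $\partial_bK$ solves the homogeneous equation and satisfies the conditions at $y=0$. Differentiating $K(b)=K'(b)=0$ with respect to $b$, we find that at $y=b$ it has value $0$ and derivative $-K''(b)$. Therefore $\partial_bK=P(w)P$. Since $K^B_\mu(y,w)\to0$ as $B\downarrow\max\{y,w\}$, the second identity follows.
\end{proof}

\section{Proof of Theorem \ref{thfree}}\label{proof1}

\subsection{The plates SFSF and SSSF}
By \eqref{series} and \eqref{Kfree}, $G-G_S=\Ss[\phi_{\alpha_m}(y,w)/\alpha_m^2]$. Off the hinged edges this is positive, by Proposition \ref{propfree} and Lemma \ref{sums}(i) in the Appendix.

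\subsection{The plate SSFF}
Let the edges $x=0$ and $y=0$ be free. By symmetry we may assume $b\leq a$. We shall prove that
\begin{equation}\label{lower}
G(p,q)\geq G_S(p,q)+\frac{\tau(p)\tau(q)}{18\,ab},\qquad\text{where }\ \tau(x,y):=(a-x)(b-y).
\end{equation}

\smallskip\noindent\textbf{Step 1: decomposition of $V$.}
For $v\in V$ we have $(\tau,v)_V=2\eps\int_\Omega v_{xy}=2\eps\,v(0,0)$. Hence $(\tau,\tau)_V=2\eps ab$, and the orthogonal complement of $\tau$ is $V_0:=\{v\in V:v(0,0)=0\}$.

Let $V_1$ and $V_2$ be the spaces of the SSSF plates with free edge $y=0$ and $x=0$, respectively. We claim that $V_0=V_1+V_2$. Indeed, for $v\in V_0$ the trace $v(\cdot,0)$ lies in $H^{3/2}(0,a)$ and vanishes at both ends. Its odd $2a$-periodic extension is locally in $H^{3/2}$, because even reflection preserves $H^{1/2}$. It is therefore the trace of a periodic $H^2$ function $v_1$, which can be chosen odd in $x$ and zero on $y=b$. Then $v_1\in V_1$ and $v-v_1\in V_2$.

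With $H_0$ and $T_0$ taken at $\mu=\alpha_m$, define
$$h_m:=\sin(\alpha_mx)H_0(y),\qquad e_m:=\alpha_m^{-2}\sin(\alpha_mx)T_0(y),\qquad d_m:=(e_m,e_m)_V=\frac{\eps a\,n_b(\alpha_m)}{2\alpha_m^2}.$$
Define $\tilde h_n$, $\tilde e_n$, $\tilde d_n$ by exchanging $(x,a)$ with $(y,b)$, so that $\beta_n:=n\pi/b$ replaces $\alpha_m$. By Proposition \ref{propfree}, the $e_m$ form an orthogonal basis of $V_1\ominus V_S$, and the $\tilde e_n$ one of $V_2\ominus V_S$.

\smallskip\noindent\textbf{Step 2: the coupling.}
We drop the indices from $\alpha_m$ and $\beta_n$. Integration by parts gives
$$\int_\Omega h_m\tilde h_n=\frac{\alpha\beta}{(\alpha^2+\beta^2)^2}=:J_{mn},\qquad\int_\Omega(h_m)_{xy}(\tilde h_n)_{xy}=\alpha^2\beta^2J_{mn}=-\int_\Omega(h_m)_{xx}(\tilde h_n)_{xx}.$$
As $h_m$ and $\tilde h_n$ are harmonic, it follows that $(h_m,\tilde h_n)_V=0$. We can write $\alpha^{-2}h_m=e_m-\eps z_m$ with $z_m\in V_S$ and $-\Delta z_m=h_m$, and likewise $\beta^{-2}\tilde h_n=\tilde e_n-\eps\tilde z_n$. Since $e_m$ and $\tilde e_n$ are orthogonal to $V_S$,
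$$(e_m,\tilde e_n)_V=-\eps^2(z_m,\tilde z_n)_V=-\eps^2J_{mn}.$$
The Gram matrix of the system $\{e_m/\sqrt{d_m},\ \tilde e_n/\sqrt{\tilde d_n}\}$ is thus $1-\Gamma$, where $\Gamma$ is symmetric, with zero diagonal blocks and off-diagonal entries $\eps^2J_{mn}/(d_m\tilde d_n)^{1/2}$.

The $h_m$ are orthogonal in $L^2(\Omega)$, and $\|h_m\|_{L^2}^2=\frac a2\dot\Lambda_{00}\leq d_m/(3\eps)$ by \eqref{nb}. The same is true of the $\tilde h_n$. For finite sequences $\xi,\eta$ we therefore have
$$2\eps^2\Big|\sum J_{mn}\xi_m\eta_n\Big|\leq\eps^2\Big\|\sum\xi_mh_m\Big\|_{L^2}^2+\eps^2\Big\|\sum\eta_n\tilde h_n\Big\|_{L^2}^2\leq\frac13\Big(\sum d_m\xi_m^2+\sum\tilde d_n\eta_n^2\Big).$$
So $\|\Gamma\|\leq1/3$ on $\ell^2\oplus\ell^2$, and the system is a Riesz basis of $V_0\ominus V_S$. Let $\mathbf e(p)\in\ell^2\oplus\ell^2$ be the vector of its values at $p$. The kernel of $V_0\ominus V_S$ is $\mathbf e(p)\cdot(1-\Gamma)^{-1}\mathbf e(q)$, whence
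\begin{equation}\label{Gssff}
G(p,q)=G_S(p,q)+\frac{\tau(p)\tau(q)}{2\eps ab}+\mathbf e(p)\cdot\mathbf e(q)+\mathbf e(p)\cdot\Gamma\mathbf e(q)+\Gamma\mathbf e(p)\cdot(1-\Gamma)^{-1}\Gamma\mathbf e(q).
\end{equation}
The term $\mathbf e(p)\cdot\mathbf e(q)$ is the sum of the differences $G-G_S$ for the two SSSF plates, so it is nonnegative.

\smallskip\noindent\textbf{Step 3: the last two terms.}
Set $\gamma(p):=4\tau(p)/(3ab)$. Let $(A_m)$ be nonnegative, summable and unimodal. For $p=(x,y)$,
$$A_m\frac{e_m(p)}{d_m}=\frac2{\eps a}\cdot A_m\cdot\frac{\alpha_m}{n_b(\alpha_m)}\cdot T_0(y)\cdot\frac{\sin(\alpha_mx)}{\alpha_m}.$$
Here $T_0(y)$ is nonincreasing in $m$ and at most $1-y/b$, its value at $\mu=0$. By \eqref{nb} and Lemma \ref{sums}(ii),
\begin{equation}\label{key}
\Big|\sum_mA_m\frac{e_m(p)}{d_m}\Big|\leq\frac{\gamma(p)}\eps\max_mA_m.
\end{equation}
The same bound holds for $\tilde e_n/\tilde d_n$.

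To estimate $\mathbf e(p)\cdot\Gamma\mathbf e(q)$, an absolutely convergent double series, we write
$$J_{mn}=\int_0^\infty s\,\big(\alpha_me^{-s\alpha_m^2}\big)\big(\beta_ne^{-s\beta_n^2}\big)\,ds.$$
We have $\alpha_me^{-s\alpha_m^2}\leq(2es)^{-1/2}$ and $\beta_ne^{-s\beta_n^2}\leq(es)^{-1/2}e^{-s\beta_1^2/2}$. Applying \eqref{key} to both factors, for each of the two blocks of $\Gamma$, we get
\begin{equation}\label{single}
|\mathbf e(p)\cdot\Gamma\mathbf e(q)|\leq2\gamma(p)\gamma(q)\int_0^\infty\frac{e^{-s\beta_1^2/2}}{\sqrt2\,e}\,ds=\frac{2\sqrt2}{e\pi^2}\,b^2\gamma(p)\gamma(q).
\end{equation}

For the last term we apply \eqref{key} with $A_m=\alpha_m(\alpha_m^2+\beta_n^2)^{-2}\leq\beta_n^{-3}$, and its twin with $A_n=\beta_n(\alpha_m^2+\beta_n^2)^{-2}\leq(\alpha_m^2+\beta_1^2)^{-3/2}$. By \eqref{nb}, $d_m\geq3\eps a/(4\alpha_m)$ and $\tilde d_n\geq3\eps b/(4\beta_n)$. Hence
$$\|\Gamma\mathbf e(p)\|^2\leq\frac43\gamma(p)^2\Big(\frac1b\sum_n\frac1{\beta_n^3}+\frac1a\sum_m\frac{\alpha_m^3}{(\alpha_m^2+\beta_1^2)^3}\Big)\leq\frac43\,\frac{\zeta(3)+1}{\pi^3}\,b^2\gamma(p)^2,$$
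where the second sum, divided by $a$, was bounded by $\frac1\pi\int_0^\infty(\alpha^2+\beta_1^2)^{-3/2}d\alpha=b^2/\pi^3$. Since $\|(1-\Gamma)^{-1}\|\leq3/2$, this and \eqref{single} bound the modulus of the last two terms of \eqref{Gssff} by
$$2\Big(\frac{\sqrt2}{e\pi^2}+\frac{\zeta(3)+1}{\pi^3}\Big)b^2\gamma(p)\gamma(q)\leq\frac14\,b^2\gamma(p)\gamma(q)\leq\frac49\,\frac{\tau(p)\tau(q)}{ab}.$$
We used that the bracket is less than $0.053+0.072=1/8$, and that $b\leq a$. As $\frac1{2\eps}-\frac49\geq\frac1{18}$, we obtain \eqref{lower}. \qed

\section{Proof of Theorem \ref{thcorner}}\label{proof2}

Place the corner at the origin, and let $Q=\{r>0,\ 0<\vartheta<\pi/2\}$ in polar coordinates. The side $\vartheta=0$ is clamped, and the side $\vartheta=\pi/2$ is clamped or free. Let $V_Q$ be the space of $u\in H^2_{\rm loc}(\overline Q)$ with $D^2u\in L^2(Q)$ and $u=u_n=0$ on the clamped sides, endowed with the same scalar product as $V$. Poincar\'e's inequality in $\vartheta$ gives
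$$\int_Q\big(r^{-4}u^2+r^{-2}|\nabla u|^2\big)\leq C\int_Q|D^2u|^2\qquad\forall u\in V_Q.$$
Hence the substitution $u=rU(\log r,\vartheta)$ identifies $V_Q$ with the subspace of $H^2(\R\times(0,\pi/2))$ defined by the same conditions, and the scalar product becomes invariant under translations of $s=\log r$. In particular, functions with bounded support are dense in $V_Q$.

Suppose that $G(p,q)\geq0$ for all $p,q$ near the origin. The Green function of $L\Omega$ is $G^L(p,q)=L^2G(p/L,q/L)$. Fix $p\in\overline Q\setminus\{0\}$. Functions clamped on $\vartheta=0$ satisfy $|v(p)|\leq C_p\|D^2v\|_{L^2(Q\cap\{r<2|p|\})}$, so the energy of $G^L_p$ stays bounded as $L\to\infty$. A subsequence converges, weakly in $H^2_{\rm loc}(\overline Q)$ and locally uniformly, to an element of $V_Q$. Testing with functions of bounded support shows that the limit is the Green function $G^Q_p$ of $V_Q$. Therefore $G^Q_p\geq0$.

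Take $p$ with polar coordinates $(1,\vartheta_0)$, and set
\begin{equation}\label{g}
k(s):=e^{-s}G^Q_p(e^s,\vartheta_0),\qquad g(\nu):=\int_\R k(s)e^{-\nu s}\,ds\quad(\nu\in i\R).
\end{equation}
Then $0\leq k\in L^2(\R)$. The transform $g$ is computed in Lemma \ref{mellin}. It extends to an even meromorphic function, so by Lemma \ref{landau} it is nondecreasing on the positive axis up to its first real pole.

If the second side is free, we choose $\vartheta_0=\pi/2$. Then
\begin{equation}\label{gCF}
g(\nu)=\frac{\sin(\pi\nu)}{\nu(1-\nu^2)E_\sigma(\nu)}.
\end{equation}
For $\sigma>\sigma_0$ there is no pole in $[0,2]$. But $g(0)=\pi/4$ and $g(2)=0$, a contradiction.

If the second side is clamped, we choose $\vartheta_0=\pi/4$. Then
\begin{equation}\label{gCC}
g(\nu)=\frac{\nu^2-2\sin^2(\pi\nu/4)}{4\nu(\nu^2-1)\big(\nu+\sin(\pi\nu/2)\big)}.
\end{equation}
The only real zeros of the denominator are $0$ and $\pm1$, and these singularities are removable. But $g(0)>0$ and $g(\nu)\to0$ as $\nu\to+\infty$, again a contradiction. \qed

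\section{Proof of Theorem \ref{thlevy}}\label{proof3}

\subsection{Short clamped edges}
We scale so that $a=\pi$ and $\alpha_m=m$, and we prove that $G\geq0$ for large $b$. We use two elementary bounds on $(0,\pi)^2$. The first follows from $|\sin(mx)|\leq m\sin x$:
\begin{equation}\label{upper}
|\Ss[c_m]|\leq\frac2\pi\sin x\sin\rho\sum_mm^2|c_m|.
\end{equation}
The second, for $t>0$, follows by summing the series:
\begin{equation}\label{poisson}
\Ss[e^{-mt}]=\frac{\sinh t\,\sin x\sin\rho}{\pi(\cosh t-\cos(x-\rho))(\cosh t-\cos(x+\rho))}\geq\frac{\sinh t\,\sin x\sin\rho}{\pi(\cosh t+1)^2}.
\end{equation}
Let $j=2,1,0$ according to whether the edge $y=0$ is clamped, hinged or free, and put $\delta(s):=\min\{1,s\}^j$. The constants below may depend on $\sigma$, but not on $m,y,w,B,b$.

\begin{lemma}\label{Ppos}
There are $t_0,B_0\geq1$ such that $\Ss[P^B_m(y)]\geq0$ whenever $B\geq B_0$ and $0\leq y<B$, and such that
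\begin{equation}\label{Pbound}
|P^B_m(y)|\leq Cm^2\delta(y)\,t\,e^{-mt}\qquad\text{if }\ t:=B-y\geq t_0.
\end{equation}
\end{lemma}

\begin{proof}
The span of $Y_1,Y_2$ has a basis $\Phi,\Psi$ such that $\Phi(s)-e^s$ and $\Psi(s)-se^s$ are of the form $(c_1+c_2s)e^{-s}$. In the cases C, S, F the function $\Phi$ is, respectively,
$$e^s-(1+2s)e^{-s},\qquad e^s-e^{-s},\qquad e^s+\frac\eps{3+\sigma}(1+2s)e^{-s}.$$
So $\Phi(s)$ is comparable to $\delta(s)e^s$ on $(0,\infty)$. The function $\Theta(s):=\Psi(s)-s\Phi(s)$ is $O(s^j)$ at $0$ and $O(s^2e^{-s})$ at infinity, whence $|\Theta|\leq C\Phi$. The Wronskian $W_*$ of $\Phi,\Psi$ is a multiple of $W$, and $W_*(z)=e^{2z}+O(z^2)$ as $z\to\infty$. In particular, it is comparable to $e^{2z}$ for $z\geq1$. Formula \eqref{P} does not depend on the basis. With $s=my$ and $z=mB$ it reads
\begin{equation}\label{Pnew}
P^B_m(y)=\frac{\Phi(s)\Psi(z)-\Psi(s)\Phi(z)}{mW_*(z)}=\frac{\Phi(s)\Phi(z)}{W_*(z)}\Big(t+\frac1m\Big(\frac{\Theta(z)}{\Phi(z)}-\frac{\Theta(s)}{\Phi(s)}\Big)\Big).
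\end{equation}
If $t_0$ is large and $t\geq t_0$, this gives \eqref{Pbound} and also $P^B_1(y)\geq c\,\delta(y)te^{-t}$. Enlarging $t_0$, we obtain $\sum_{m\geq2}m^2|P^B_m(y)|\leq P^B_1(y)$. Then $\Ss[P^B_m(y)]\geq0$, by \eqref{upper} applied to the terms with $m\geq2$.

Now let $0<t\leq t_0$ and $B\geq1$. The function $\varrho_m(y):=P^B_m(y)-te^{-mt}$ vanishes at $y=B$ together with its first derivative. The first numerator in \eqref{Pnew} equals $(z-s)e^{s+z}+O(z^2e^{z-s})$, and the same bound holds for the $s$-derivatives of the error. Hence $|\varrho_m''|\leq Cmz^3e^{-z}$ on $[0,B]$, and so $|\varrho_m(y)|\leq Ct^2m^4B^3e^{-mB}$. By \eqref{upper} and \eqref{poisson},
$$\Ss[P^B_m(y)]\geq\big(c-CB^3e^{-B}\big)\,t^2\sin x\sin\rho,$$
with $c>0$ depending on $t_0$. This is nonnegative for large $B$.
\end{proof}

The kernel $\Ss[c_mc_m']$ is the composition of the kernels $\Ss[c_m]$ and $\Ss[c_m']$. By \eqref{series}, \eqref{hadamard} and Lemma \ref{Ppos},
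$$G=\int_{\max\{y,w\}}^b\Ss\big[P^B_m(y)P^B_m(w)\big]\,dB\geq0\qquad\text{if }\max\{y,w\}\geq B_0.$$
The interchange of sum and integral is legitimate, since $\int|P^B_m(y)P^B_m(w)|\,dB\leq(K^b_m(y,y)K^b_m(w,w))^{1/2}$ and the right-hand side is summable in $m$. If the edge $y=0$ is clamped and $b\geq2B_0$, the reflection $y\mapsto b-y$ covers all the remaining pairs.

Assume therefore that the edge $y=0$ is hinged or free, and that $y,w\leq B_0$. Let $K^\infty_m$ be the kernel of the half-line. The function $K^b_m(\cdot,w)$ is the orthogonal projection of $K^\infty_m(\cdot,w)$ onto the functions supported in $[0,b]$, so $K^b_m\to K^\infty_m$ as $b\to\infty$. By \eqref{hadamard},
$$K^b_m(y,w)=K^\infty_m(y,w)-\int_b^\infty P^B_m(y)P^B_m(w)\,dB.$$
By \eqref{upper} and \eqref{Pbound}, the contribution of the integral to $G$ is $o(1)\,\delta(y)\delta(w)\sin x\sin\rho$ as $b\to\infty$, uniformly for $y,w\leq B_0$.

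For a hinged edge, the method of images gives
$$K^\infty_m(y,w)=\frac1{4m}\int_{|y-w|}^{y+w}re^{-mr}\,dr.$$
For a free edge, the computation of Proposition \ref{propfree} with $H_0=e^{-my}$ adds the term
$$\frac{(1+\eps my/2)(1+\eps mw/2)}{\eps(2-\eps/2)\,m^3}\,e^{-m(y+w)}.$$
Recall that $m^{-l}e^{-mr}=\int_r^\infty e^{-mt}(t-r)^{l-1}dt/(l-1)!$ for $l\geq1$. In both cases it follows that $K^\infty_m(y,w)=\int_0^\infty e^{-mt}k(t)\,dt$, where $k\geq0$ is independent of $m$ and $k(t)\geq c\,\delta(y)\delta(w)$ for $t\geq2B_0+1$. Then \eqref{poisson} yields
$$\Ss[K^\infty_m(y,w)]\geq c\,\delta(y)\delta(w)\sin x\sin\rho.$$
Hence $G\geq0$ for large $b$, which proves (i).

\subsection{Long clamped edges}
We scale so that $b=1$, and we suppose that the PPP holds along a sequence $a\to\infty$. The kernel $K_\mu(y,w)$ is an even meromorphic function of $\mu$. It is regular at $\mu=0$ because one end is clamped, and its poles lie among the zeros of $W$. By \eqref{series} and the convergence of Riemann sums,
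$$0\leq G\big((\tfrac a2,w),(\tfrac a2+x,y)\big)=\frac2a\sum_{m\text{ odd}}K_{\alpha_m}(y,w)\cos(\alpha_mx)\longrightarrow\frac1\pi\int_0^\infty K_\mu(y,w)\cos(\mu x)\,d\mu.$$
So $\mu\mapsto K_\mu(y,w)$ is the Fourier transform of a nonnegative $L^2$ function. Up to a constant factor, $W(i\theta)$ is equal in the cases C, S, F to
\begin{equation}\label{Wtilde}
\widetilde W(\theta)=\theta^2-\sin^2\theta,\qquad\theta-\sin\theta\cos\theta,\qquad4-(3+\sigma)\eps\sin^2\theta-\eps^2\theta^2.
\end{equation}
Let $\theta_0\in(0,\infty]$ be the first positive zero of $\widetilde W$. By Lemma \ref{landau}, $\theta\mapsto K_{i\theta}(y,w)$ is nondecreasing on $(0,\theta_0)$.

We divide by $(1-w)^2/2$ and let $w\to1$. The first identity in \eqref{hadamard} persists under analytic continuation, so $\theta\mapsto P^1_{i\theta}(y)$ is nondecreasing as well. As $t\to0$,
$$P^1_{i\theta}(1-t)=t-\frac{t^2}2\chi(\theta)+O(t^3),\qquad\chi(\theta):=\frac{\theta\,\widetilde W'(\theta)}{\widetilde W(\theta)}.$$
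Therefore \emph{$\chi$ is nonincreasing on $(0,\theta_0)$}. We show that this is false.

In the cases C and S we have $\theta_0=\infty$ and $\chi(\pi)=\chi(2\pi)$, the common value being $2$ and $0$, respectively. By monotonicity and analyticity, $\chi$ would be constant. But $\chi(0^+)$ equals $4$ and $3$, respectively.

In the case F we have $\chi(0^+)=0$ and
\begin{equation}\label{Wprime}
\widetilde W'(\theta)=-2\eps(3+\sigma)\,\theta\Big(\frac{\sin2\theta}{2\theta}+\frac\eps{3+\sigma}\Big).
\end{equation}
First take $\sigma=\sigma_1$. By \eqref{sigma1}, $\eps=4c_*/(1+c_*)$ and $3+\sigma=4/(1+c_*)$. Thus $\eps/(3+\sigma)=c_*$, and $\widetilde W$ is decreasing. Since $\sin^2(\omega/2)=(1+c_*)/2$ and $\omega^2=\tan^2\omega=(1-c_*^2)/c_*^2$,
$$\widetilde W(\omega/2)=4-\frac{8c_*}{1+c_*}-\frac{4(1-c_*)}{1+c_*}=0.$$
So $\widetilde W\geq0$ on $[0,\omega/2]$ when $\sigma=\sigma_1$. For fixed $\theta>0$, $\widetilde W(\theta)$ is strictly increasing in $\sigma$. Hence $\theta_0>\omega/2$ for every $\sigma>\sigma_1$. For such $\sigma$ we also have $\eps/(3+\sigma)<c_*$, and \eqref{Wprime} gives $\widetilde W'(\omega/2)>0$. Thus $\chi(\omega/2)>0=\chi(0^+)$. This contradiction proves (ii). \qed

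\section{Appendix}

\subsection{Appendix A}
The first lemma rests on the inequalities of Fej\'er--Jackson \cite{Jk} and Tur\'an \cite{Tu}: $0<\sum_{m=1}^M\sin(mt)/m<\pi-t$ for all $M\geq1$ and $t\in(0,\pi)$. After scaling they read
\begin{equation}\label{FJT}
0<\Sigma_M(x):=\sum_{m=1}^M\frac{\sin(\alpha_mx)}{\alpha_m}<a-x\qquad\forall x\in(0,a).
\end{equation}

\begin{lemma}\label{sums}
{\rm(i)} If $\phi_m>0$ is nonincreasing and tends to $0$, then $\Ss[\phi_m/\alpha_m^2]>0$ on $(0,a)^2$.

{\rm(ii)} Let $A_m\geq0$ be summable and unimodal, that is, first nondecreasing and then nonincreasing. Let $B_m\in[0,B]$ be nondecreasing and let $C_m\in[0,C]$ be nonincreasing. Then
$$\Big|\sum_mA_mB_mC_m\frac{\sin(\alpha_mx)}{\alpha_m}\Big|\leq(a-x)\,BC\max_mA_m\qquad\forall x\in[0,a].$$
\end{lemma}

\begin{proof}
(i) For $x,\rho\in(0,a)$, \eqref{FJT} gives
$$\sum_{m=1}^M\frac{\sin(\alpha_mx)\sin(\alpha_m\rho)}{\alpha_m^2}=\frac12\int_{|x-\rho|}^{a-|a-x-\rho|}\Sigma_M(s)\,ds>0.$$
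Summation by parts against $\phi_m$ proves the claim.

(ii) By summation by parts against $C_m$, it suffices to treat $C_m=1$ with $A_m$ replaced by $0$ for $m>M$. This truncation keeps $A_m$ unimodal. With $w_m:=A_mB_m$, the sum equals $\sum_m(w_m-w_{m+1})\Sigma_m(x)$. The differences $w_m-w_{m+1}$ add up to $w_1\geq0$, so the positive ones outweigh the negative ones. By \eqref{FJT}, the modulus of the sum is thus at most $(a-x)\sum_m(w_m-w_{m+1})^+$. Finally, $w_m-w_{m+1}\leq B_m(A_m-A_{m+1})$ and $\sum_m(A_m-A_{m+1})^+=\max_mA_m$.
\end{proof}

\begin{lemma}\label{landau}
Let $0\leq k\in L^2(\R)$. Suppose that its Fourier transform is $\xi\mapsto g(i\xi)$, where $g$ is even and meromorphic on $\mathbb C$, with no pole in $[0,\theta_0)$. Then $g$ is nondecreasing on $[0,\theta_0)$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\int k(s)e^{-\eta s^2}ds\to g(0)$ as $\eta\downarrow0$, so $k\in L^1(\R)$. We use the following classical fact \cite[Theorem 7.1.1]{Lu}. If the Fourier transform of a finite positive measure is analytic near $0$, then the Fourier integral converges and represents it in a horizontal strip that reaches the first singularities on the imaginary axis. Hence $g(\theta)=\int_\R k(s)\cosh(\theta s)\,ds$ for $0\leq\theta<\theta_0$.
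\end{proof}

\subsection{Appendix B}
Here are the two computations used for the corners.

\begin{lemma}\label{mellin}
The function $g$ in \eqref{g} is given by \eqref{gCF} if the side $\vartheta=\pi/2$ is free and $\vartheta_0=\pi/2$. It is given by \eqref{gCC} if that side is clamped and $\vartheta_0=\pi/4$.
\end{lemma}

\begin{proof}
Let $\widehat U(\vartheta)$ be the transform in $s$ of $e^{-s}G^Q_p(e^s,\vartheta)$, so that $g(\nu)=\widehat U(\vartheta_0)$. Then $r^{1+\nu}\widehat U(\vartheta)$ solves the plate problem in $Q$ with the line load $r^{\nu-2}$ on the ray $\vartheta=\vartheta_0$. For $\nu\in i\R\setminus\{0\}$, the restriction of $\widehat U$ to $(0,\vartheta_0)$ is a combination of
$$U_1=\sin(\nu\vartheta)\sin\vartheta,\qquad U_2=\sin(\nu\vartheta)\cos\vartheta-\nu\cos(\nu\vartheta)\sin\vartheta,$$
and $U_2'=(\nu^2-1)U_1$.

In the free case the conditions at $\vartheta=\pi/2$ are $\mathcal M\widehat U=0$ and $\mathcal T\widehat U=-1$, where
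$$\mathcal MU:=U''+(1+\nu)(1+\sigma\nu)U,\qquad\mathcal TU:=U'''+\big((1+\nu)^2+\eps\nu(\nu-1)\big)U'.$$
With $\mathsf s=\sin(\pi\nu/2)$ and $\mathsf c=\cos(\pi\nu/2)$, the values at $\vartheta=\pi/2$ are
\begin{align*}
U_1&=\mathsf s,&\mathcal MU_1&=\nu(1+\sigma-\eps\nu)\mathsf s,&\mathcal TU_1&=\nu(\nu-1)(2+\eps\nu)\mathsf c,\\
U_2&=-\nu\mathsf c,&\mathcal MU_2&=\nu(1+\nu)(\eps\nu-2)\mathsf c,&\mathcal TU_2&=\nu(\nu^2-1)(1+\sigma+\eps\nu)\mathsf s.
\end{align*}
The combination $U=(\mathcal MU_2)U_1-(\mathcal MU_1)U_2$ satisfies $\mathcal MU=0$, $U(\pi/2)=-\nu\sin(\pi\nu)$ and $\mathcal TU=-\nu^2(\nu^2-1)E_\sigma(\nu)$. Since $g=-U(\pi/2)/\mathcal TU$, we obtain \eqref{gCF}.

In the clamped case $\widehat U$ is symmetric about $\pi/4$, and $\widehat U'''$ jumps by $1$ there. So $\widehat U'(\pi/4)=0$ and $\widehat U'''(\pi/4^-)=-1/2$. The combination $U=U_2'(\pi/4)U_1-U_1'(\pi/4)U_2$ satisfies $U'(\pi/4)=0$ and
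$$U(\pi/4)=\frac{\nu^2}2-\sin^2\frac{\pi\nu}4,\qquad U'''(\pi/4)=-\nu(\nu^2-1)\Big(\nu+\sin\frac{\pi\nu}2\Big).$$
Since $g=-U(\pi/4)/(2U'''(\pi/4))$, we obtain \eqref{gCC}.
\end{proof}

\begin{lemma}\label{Epos}
The function $E_{1/20}$ defined in \eqref{E} is positive on $[0,2]$.
\end{lemma}

\begin{proof}
We have
$$E_{1/20}(1+t)=0.2-1.805\,t-0.9025\,t^2+2.8975\sin^2(\pi t/2),$$
which is clearly positive for $t\in[-1,0]$. On $[0,1/2]$ the inequality $\sin^2(\pi t/2)\geq2t^2$ gives the lower bound $0.2-1.805\,t+4.8925\,t^2$, whose discriminant is negative. On $[1/2,1]$ the inequality $\sin^2(\pi t/2)\geq t$ gives the lower bound $0.2+1.0925\,t-0.9025\,t^2>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} E. Berchio, A. Falocchi, \emph{A positivity preserving property result for the biharmonic operator under partially hinged boundary conditions}, arXiv:2004.03862.

\bibitem{BF2} E. Berchio, A. Falocchi, \emph{About symmetry in partially hinged composite plates}, arXiv:2009.06267.

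\bibitem{BFFG} E. Berchio, A. Falocchi, A. Ferrero, D. Ganguly, \emph{On the first frequency of reinforced partially hinged plates}, arXiv:1904.09173.

\bibitem{BR} H. Blum, R. Rannacher, \emph{On the boundary value problem of the biharmonic operator on domains with angular corners}, Math. Methods Appl. Sci. 2 (1980), 556--581.

\bibitem{Bo} T. Boggio, \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo 20 (1905), 97--135.

\bibitem{CD} C.V. Coffman, R.J. Duffin, \emph{On the structure of biharmonic functions satisfying the clamped plate conditions on a right angle}, Adv. in Appl. Math. 1 (1980), 373--389.

\bibitem{Du} R.J. Duffin, \emph{On a question of Hadamard concerning super-biharmonic functions}, J. Math. Physics 27 (1949), 253--258.

\bibitem{Dy} F. Dymek, \emph{An infinitely long cantilever plate loaded by a concentrated force} (in Polish), Engineering Transactions 11 (1963), 411--423.

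\bibitem{ES} S. Eichmann, R.M. Sch\"atzle, \emph{Positivity for the clamped plate equation under high tension}, arXiv:2106.09341.

\bibitem{FG} A. Ferrero, F. Gazzola, \emph{A partially hinged rectangular plate as a model for suspension bridges}, Discrete Contin. Dyn. Syst. 35 (2015), 5879--5908.

\bibitem{GGS} F. Gazzola, H.-Ch. Grunau, G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, Berlin, 2010.

\bibitem{HJS} H. Hedenmalm, S. Jakobsson, S. Shimorin, \emph{A biharmonic maximum principle for hyperbolic surfaces}, J. Reine Angew. Math. 550 (2002), 25--75.

\bibitem{Jk} D. Jackson, \emph{\"Uber eine trigonometrische Summe}, Rend. Circ. Mat. Palermo 32 (1911), 257--262.

\bibitem{Ja} T.J. Jaramillo, \emph{Deflections and moments due to a concentrated load on a cantilever plate of infinite length}, J. Appl. Mech. 17 (1950), 67--72.

\bibitem{KKM} V.A. Kozlov, V.A. Kondrat'ev, V.G. Maz'ya, \emph{On sign variation and the absence of ``strong'' zeros of solutions of elliptic equations}, Math. USSR-Izv. 34 (1990), 337--353.

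\bibitem{Le} A.W. Leissa, \emph{The free vibration of rectangular plates}, J. Sound Vib. 31 (1973), 257--293.

\bibitem{Lu} E. Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin, London, 1970.

\bibitem{Me} V.V. Meleshko, \emph{Selected topics in the history of the two-dimensional biharmonic problem}, Appl. Mech. Rev. 56 (2003), 33--85.

\bibitem{Mu} M. M\"uller, \emph{On positivity of the biharmonic equation on 2D annuli with mixed Dirichlet-Navier boundary conditions}, arXiv:2612.05636.

\bibitem{PS} E. Parini, A. Stylianou, \emph{On the positivity preserving property of hinged plates}, SIAM J. Math. Anal. 41 (2009), 2031--2037.

\bibitem{Tu} P. Tur\'an, \emph{\"Uber die Partialsummen der Fourierreihe}, J. London Math. Soc. 13 (1938), 278--282.

\bibitem{Wi} M.L. Williams, \emph{Surface stress singularities resulting from various boundary conditions in angular corners of plates under bending}, Proc. First U.S. National Congress of Applied Mechanics, ASME, 1952, 325--329.

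\end{thebibliography}

\end{document}
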